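# A direct proof of the normal form theorem for labelled singular $n$-cubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dorn proved that every labelled singular $n$-cube family has a unique normal form under collapse. This theorem makes equivalence of diagrams decidable in the theory of associative $n$-categories. We give a short proof from the definitions. The normal form is constructed by an explicit rule that selects the singular heights to keep, and we check that collapses preserve and reflect this rule. No confluence argument is needed. The proof applies to every label category and every base poset, finite or not, and it also shows that normalisation commutes with base change along maps with lifts.

# Introduction

Section I.1 describes the argument and Section I.2 states the results. Section I.3 compares the argument with earlier proofs, and Section I.4 fixes conventions.

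## I.1 Overview

A labelled singular $n$-cube is a tower of $n$ bundles of zigzag posets, with a functor from the top poset to a category $\mathcal C$. It encodes a subdivided $n$-dimensional diagram. A collapse deletes singular heights from the subdivision and leaves the diagram unchanged. The normal form theorem of [D] says that all collapses of a cube lead on to one coarsest subdivision, and do so in a unique way.

The natural strategy is to compare two collapses of the same cube and construct a common coarsening. We avoid this comparison. Suppose the tower has been normalised above a given level. Call a point at that level *essential* if the normalised data changes along some arrow that lies in a single fibre and below that point. Delete the singular heights that are not essential, and repeat at the next level down. This defines a collapse $\eta_A\colon A\to[A]$.

Both existence and uniqueness come from one fact: the points of a fibre that lie below a given point form an interval, and a collapse maps such intervals onto one another (Lemma 3.5). It follows that the data above a level descends along the deletion, so $[A]$ exists. It also follows that a point is essential exactly when its image under a collapse is essential, so $[A]$ is an invariant.

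## I.2 Results

Let $\mathcal C$ be a category, $X$ a poset and $n\ge 0$. Call two families *connected* if a finite zigzag of collapses joins them. The other terms are defined in Sections 2.1 and 4.1.

**Theorem (Normal forms).** *Let $A$ be a $\mathcal C$-labelled singular $n$-cube family over $X$. There is a family $[A]$ with the following properties.*

1. *Every family $B$ connected to $A$, including $A$ itself, has exactly one collapse $B\to[A]$.*
2. *$[A]$ is the only normal family connected to $A$.*
3. *There is exactly one ordered collapse sequence from $A$ to $[A]$.*

Part 1 is the form of the theorem in [D, §S.3.4]: each connected component of the category of collapses has a terminal object. Parts 2 and 3 give the form in [D, §5.2.2]. We also obtain $[H^*B]=H^*[B]$ for every map $H$ with lifts (Corollary 4.8). This contains the theorem on downward closed restrictions in [D, §7.1.4].

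## I.3 Related work

The theorem and its definitions are due to Dorn [D]. His proof constructs pushouts of collapses at a fixed level, pulls collapses back and pushes them forward between levels, and then reorders collapse sequences. It rests on an induction over the edges of a bundle and on a classifying category for labelled bundles. We use none of these constructions. We do take three ideas from [D]: describing a collapse by a stable set of singular heights, the lifting property of collapses, and normalising from level $n$ downwards. His result that being normal at one level is unaffected by collapses at lower levels is a forerunner of Proposition 4.6.

The closest earlier work is that of Heidemann, Reutter and Vicary [HRV], who simplified the theory using the zigzags of [RV]. They define degeneracy maps through cartesian and cocartesian lifts and prove that two degeneracies into a diagram have a pullback of the same kind. Finiteness then gives the normal form. Separately, they prove correct a recursive algorithm that normalises a diagram relative to a family of incoming maps. Our test for keeping a height is close to the one in their algorithm, and the word "essential" comes from their essential identities. Here the invariance of the test proves the theorem by itself, so neither the pullback theorem nor relative normalisation is needed.

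There are also geometric approaches. Dorn and Douglas [DD] construct mutual coarsenings of meshes and obtain a coarsest mesh refining a stratification. Heidemann [H, §3.4.4] uses coarsest meshes to obtain normal forms with labels in a quasicategory. We do not reprove these geometric and $\infty$-categorical results.

The connectedness conditions in Definition 2.3 are of the kind familiar from Quillen's Theorem A [Q]. The case $n=0$ of Lemma 2.4 is a standard type of localisation argument.

## I.4 Notes to the reader

No result from the literature is used in the proofs. Posets are regarded as categories, with order written $x\to y$. The symbol $\le$ always compares integers, and "monotone" refers to $\le$. Intervals of integers and connected posets are non-empty by convention.

A map of posets $H\colon X\to Y$ *has lifts* if for every $x\in X$ and every arrow $y\to Hx$ there is an arrow $x'\to x$ with $Hx'=y$.

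# 1 Intervals

We recall singular intervals and their bundles, and compute the points that lie below a given point.

**Definition 1.1 (Singular intervals).** The poset $I_k$ has elements $0,1,\dots,2k$. Odd elements are *singular* and even elements are *regular*. Its non-identity arrows are $t\pm1\to t$ for singular $t$. The category $\mathbf{SI}$ has objects $I_k$ for $k\ge0$. A morphism $I_k\to I_l$ is a monotone map from the singular elements of $I_k$ to those of $I_l$.

**Definition 1.2 (Total posets).** An *interval family* over $X$ is a functor $F\colon X\to\mathbf{SI}$. Its *total poset* $\mathcal G(F)$ consists of the pairs $(x,a)$ with $a\in F(x)$. There is an arrow $(x,a)\to(y,b)$ when $x\to y$ and $f=F(x\to y)$ satisfies, for all singular $t\in F(x)$,

$$t\le a\ \Rightarrow\ f(t)\le b,\qquad\quad t\ge a\ \Rightarrow\ f(t)\ge b. \tag{1}$$

The point $(x,a)$ is *singular* if $a$ is. The arrow is *vertical* if $x=y$.

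For singular $a$, condition (1) says $b=f(a)$. In particular, an arrow that starts at a singular point ends at one. For regular $a$ it says $f(a-1)\le b\le f(a+1)$, where a bound is omitted if its argument is out of range. So (1) is the relation of [D, §2.1.3]. It is visibly transitive, and on the fibre over $x$ it recovers the poset $F(x)$.

**Claim 1.3 (Lower sets are intervals).** *Let $D_f(b)$ be the set of all $a$ satisfying (1). Then $D_f(b)$ is an interval of integers. If $b$ is regular, it is a single point. If $b$ is singular, its endpoints are the points $D_f(b-1)$ and $D_f(b+1)$.*

*Proof.* Condition (1) says that $a$ is greater than each singular $t$ with $f(t)<b$, and smaller than each singular $t$ with $f(t)>b$. Since $f$ is monotone,

$$D_f(b)=\big[\,2\,\#\{t: f(t)<b\},\ \ 2\,\#\{t: f(t)\le b\}\,\big].$$

The assertions follow because $f$ takes only odd values. ∎

**Notation 1.4 (Base change).** Given $H\colon X\to Y$ and $F\colon Y\to\mathbf{SI}$, let $\mathcal G(H)\colon\mathcal G(FH)\to\mathcal G(F)$ be the map $(x,a)\mapsto(Hx,a)$. By (1),

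$$(x,a)\to(x',a')\quad\iff\quad x\to x'\ \text{ and }\ (Hx,a)\to(Hx',a'). \tag{2}$$

# 2 Cubes

Section 2.1 defines cube families and their pullbacks. Section 2.2 gives a criterion for a family to be a pullback.

## 2.1 Singular cube families

**Definition 2.1 (Families).** A *$\mathcal C$-labelled singular $n$-cube family* over $X$, or *$n$-family*, is defined by recursion.

- A $0$-family is a functor $A\colon X\to\mathcal C$.
- For $n>0$, an $n$-family is a pair $A=(F_A,A')$, where $F_A$ is an interval family over $X$ and $A'$ is an $(n-1)$-family over $\mathcal G(F_A)$.

The *pullback* of an $n$-family $B$ over $Y$ along $H\colon X\to Y$ is $H^*B=BH$ if $n=0$, and $H^*B=(F_BH,\ \mathcal G(H)^*B')$ otherwise.

Pullback is strictly functorial. Unfolding the recursion gives the description in [D, §S.2.4]: a tower $\mathcal G^n(A)\to\dots\to\mathcal G^0(A)=X$ and a labelling $\mathcal G^n(A)\to\mathcal C$. Points of $\mathcal G^k(A)$ are tuples $(x,a_1,\dots,a_k)$. By (2) and induction, $\mathcal G^k(H^*B)$ is the fibre product of posets $X\times_Y\mathcal G^k(B)$. A *cube* is a family over a single point.

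**Definition 2.2 (Trivial arrows).** Let $A$ be an $n$-family over $X$, and let $x\to y$ be an arrow of $X$.

- For $n=0$, the arrow is *trivial for $A$* if $A(x\to y)$ is an identity.
- For $n>0$, it is *trivial for $A$* if $F_A(x\to y)$ is an identity and every arrow $(x,a)\to(y,a)$ is trivial for $A'$.

By induction on $n$, identity arrows are trivial, and

$$x\to y\text{ is trivial for }H^*B\quad\iff\quad Hx\to Hy\text{ is trivial for }B. \tag{3}$$

## 2.2 Descent

**Definition 2.3 (Contractions).** A map of posets $H\colon X\to Y$ is a *contraction* if

- (a) every fibre $H^{-1}(y)$ is connected;
- (b) for every $x\in X$ and every arrow $y\to Hx$, the poset $\{x'\in H^{-1}(y): x'\to x\}$ is connected.

**Lemma 2.4 (Descent).** *Let $H\colon X\to Y$ be a contraction and $A$ an $n$-family over $X$. Suppose that every arrow contained in a fibre of $H$ is trivial for $A$. Then there is a unique $n$-family $B$ over $Y$ with $A=H^*B$.*

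*Proof.* Let $n=0$. By (a), $A$ is constant on each fibre of $H$, which defines $B$ on objects. Given $y'\to y$, choose $x$ over $y$ and then, by (b), an arrow $x'\to x$ with $x'$ over $y'$. We are forced to set

$$B(y'\to y)=A(x'\to x).$$

If $x''\to x'$ lies in the fibre over $y'$, then $A(x''\to x)=A(x'\to x)$. So by (b), the value does not depend on $x'$. If $x\to\bar x$ lies in the fibre over $y$, then $A(x'\to\bar x)=A(x'\to x)$. So by (a), the value does not depend on $x$ either. Clearly $B$ preserves identities. It preserves composites because, by (b), any $y''\to y'\to y$ lifts to some $x''\to x'\to x$.

Let $n>0$. The case just proved, with $\mathbf{SI}$ in place of $\mathcal C$, gives a unique $F_B$ with $F_A=F_BH$. Consider $\mathcal G(H)\colon\mathcal G(F_A)\to\mathcal G(F_B)$. By (2), its fibre over $(y,b)$ is the poset $H^{-1}(y)\times\{b\}$. Also by (2), if $(y,b)\to(Hx,a)$, then the part of this fibre below $(x,a)$ is

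$$\{x'\in H^{-1}(y):x'\to x\}\times\{b\}.$$

Hence $\mathcal G(H)$ is a contraction. The arrows in its fibres are trivial for $A'$ by Definition 2.2. By induction there is a unique $B'$ with $A'=\mathcal G(H)^*B'$. ∎

# 3 Collapse of intervals

Section 3.1 shows that a collapse of interval families is determined by the singular points it keeps. Section 3.2 shows that it has lifts and is a contraction.

## 3.1 Collapse as deletion

**Definition 3.1 (Collapse).** A *collapse functor* is a map of posets $I_k\to I_l$ that is monotone, surjective, and sends regular elements to regular elements.

Let $F$ and $F'$ be interval families over $X$ and $Y$. A *collapse over* $H\colon X\to Y$ is a map of posets

$$s\colon\mathcal G(F)\to\mathcal G(F'),\qquad s(x,a)=(Hx,s_x(a)),$$

in which every $s_x$ is a collapse functor. We say that $s$ *keeps* a point if its image is singular, and use the same word for collapse functors. Only singular points can be kept.

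**Claim 3.2 (Collapse functors).** *Every set $K$ of singular elements of $I_k$ is the set kept by exactly one collapse functor $s$ out of $I_k$. For $t\in K$ we have $s(t\pm1)=s(t)\pm1$.*

*Proof.* A monotone surjection $s\colon I_k\to I_l$ starts at $0$ and rises by $0$ or $1$ at each step. Each step has exactly one singular end $t$. Suppose $s$ is a collapse functor. If $s(t)$ is singular, both steps at $t$ rise, because $s(t\pm1)$ are regular. If $s(t)$ is regular, neither step rises, because $s(t\pm1)\to s(t)$ and only identities end at regular elements. So $s$ is determined by the set it keeps.

Conversely, the function that starts at $0$ and rises exactly at the steps adjacent to $K$ is a collapse functor onto $I_{\#K}$, and it keeps $K$. ∎

**Construction 3.3 (Deletion).** A set $K$ of singular points of $\mathcal G(F)$ is *stable* if $p\in K$ and $p\to p'$ imply $p'\in K$. Given such a set, put $K_x=\{t:(x,t)\in K\}$. Let $q_x\colon F(x)\to I_{\#K_x}$ be the collapse functor that keeps $K_x$. It identifies $K_x$ with the singular elements of its target.

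By stability, $f=F(x\to y)$ maps $K_x$ into $K_y$. So we obtain an interval family $F_K$ over $X$ by setting

$$F_K(x)=I_{\#K_x},\qquad F_K(x\to y)(q_xt)=q_yf(t)\quad(t\in K_x).$$

The functors $q_x$ form a collapse $q\colon\mathcal G(F)\to\mathcal G(F_K)$ over $\mathrm{id}_X$. To check that $q$ preserves arrows, let $(x,a)\to(y,b)$ and $t\in K_x$. Since $t$ is the only preimage of $q_xt$,

$$q_xt\le q_xa\ \Rightarrow\ t\le a\ \Rightarrow\ f(t)\le b\ \Rightarrow\ q_yf(t)\le q_yb.$$

The same holds with $\ge$ throughout. This is condition (1) for $q(x,a)\to q(y,b)$.

**Lemma 3.4 (Every collapse is a deletion).** *Let $s\colon\mathcal G(F)\to\mathcal G(F')$ be a collapse over $H$, and let $K$ be the set it keeps. Then $K$ is stable, $F_K=F'H$, and $s=\mathcal G(H)\,q$.*

*Proof.* The set $K$ is stable because $s$ preserves arrows, and arrows from singular points end at singular points. Claim 3.2 gives $F_K(x)=F'(Hx)$ and $s_x=q_x$. For $t\in K_x$ and $f=F(x\to y)$, apply $s$ to the arrow $(x,t)\to(y,f(t))$. This gives $F'(Hx\to Hy)(q_xt)=q_yf(t)$, so $F_K$ and $F'H$ agree on arrows too. ∎

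In [D], a collapse of interval families is recorded by a natural injection of singular heights. That injection is the inclusion of $K$.

## 3.2 Properties of collapse

**Lemma 3.5 (Lower sets map onto lower sets).** *Let $s\colon\mathcal G(F)\to\mathcal G(F')$ be a collapse over $H$. Let $x\to y$, and put $f=F(x\to y)$ and $f'=F'(Hx\to Hy)$. Then for every $b\in F(y)$,*

$$s_x\big(D_f(b)\big)=D_{f'}(s_yb).$$

*Consequently, if $H$ has lifts then so does $s$.*

*Proof.* The left side is non-empty, and it is contained in the right side because $s$ preserves arrows. If $s_yb$ is regular, the right side is a single point and we are done.

Otherwise $b$ is singular and $s_y(b\pm1)=s_yb\pm1$. By the regular case, $s_x$ sends the points $D_f(b\pm1)$ to the points $D_{f'}(s_yb\pm1)$. By Claim 1.3, these are the endpoints of $D_f(b)$ and of $D_{f'}(s_yb)$. A monotone surjection maps an interval onto the interval between the images of its endpoints, so equality holds.

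For the last assertion, take an arrow $(w,c)\to s(y,b)$. Lift $w\to Hy$ to $x\to y$, and then choose $a\in D_f(b)$ with $s_xa=c$. ∎

**Corollary 3.6 (Deletions are contractions).** *The map $q$ of Construction 3.3 is a contraction.*

*Proof.* Any interval of integers in $F(x)$ is a connected subposet. Each fibre of $q$ is such an interval, since $q_x$ is monotone and surjective. Each set in Definition 2.3(b) is the intersection of a fibre of $q$ with some $D_f(b)$. This intersection is non-empty by Lemma 3.5, so it is again an interval. ∎

# 4 Collapse of cubes

Section 4.1 defines collapses of cube families. Section 4.2 constructs $[A]$. Section 4.3 proves its invariance and deduces the theorem.

## 4.1 Multi-level and $k$-level collapse

**Definition 4.1 (Collapse of families).** Let $A$ and $B$ be $n$-families over $X$ and $Y$. A *collapse $S\colon A\to B$ over* $H\colon X\to Y$ is defined by recursion.

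- For $n=0$, there is exactly one if $A=BH$, and none otherwise.
- For $n>0$, it is a pair $S=(s,S')$, where $s\colon\mathcal G(F_A)\to\mathcal G(F_B)$ is a collapse over $H$ and $S'\colon A'\to B'$ is a collapse over $s$.

A *collapse*, with no base map mentioned, is a collapse over an identity.

Thus $S$ consists of maps $\mathcal G^k(A)\to\mathcal G^k(B)$ that commute with the projections and labellings and are collapse functors on fibres. Composition is levelwise. Collapses over an identity are the multi-level collapses of [D, §5.3.1], and they are surjective at every level.

Replacing $x$ by $Hx$ in each tuple defines a collapse $\widetilde H\colon H^*B\to B$ over $H$. These satisfy $\widetilde{H_2H_1}=\widetilde H_2\widetilde H_1$. Since $\mathcal G^k(H^*B)=X\times_Y\mathcal G^k(B)$, every $S\colon A\to B$ over $H$ factors as $S=\widetilde H\,\overline S$ for a unique collapse $\overline S\colon A\to H^*B$.

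**Definition 4.2 ($k$-level collapse and normal families).**

- A *$1$-level collapse* is a collapse of the form $(s,\widetilde s)\colon(F,s^*M)\to(F',M)$.
- A *$(k+1)$-level collapse* is one of the form $(\mathrm{id},T)\colon(F,A')\to(F,B')$, where $T$ is a $k$-level collapse.
- An *ordered collapse sequence* is a chain $A_{n+1}\to A_n\to\dots\to A_1$ in which $A_{k+1}\to A_k$ is a $k$-level collapse.
- A family is *normal* if, for every $k$, the only $k$-level collapse out of it is the identity.

**Claim 4.3 (Decomposition into levels).** *Every collapse is the composite of exactly one ordered collapse sequence.*

*Proof.* For $n=0$, every collapse is an identity and the sequence is empty. For $n>0$, an ordered sequence amounts to an ordered sequence of $(n-1)$-families, with composite $T$ say, followed by a $1$-level collapse $(s_1,\widetilde s_1)$. Its composite is $(s_1,\widetilde s_1T)$. This equals a given collapse $(s,S')$ exactly when $s_1=s$ and $T=\overline{S'}$. Now apply induction to $\overline{S'}$. ∎

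## 4.2 Existence of normal forms

**Construction 4.4 (Normalisation).** We define a collapse $\eta_A\colon A\to[A]$ for all $n$-families over all posets, by recursion on $n$. For $n=0$, put $[A]=A$ and $\eta_A=\mathrm{id}$.

Let $n>0$, so that $\eta_{A'}\colon A'\to[A']$ is already defined over $\mathcal G(F_A)$. Call a point $p\in\mathcal G(F_A)$ *essential* if there are arrows

$$u\to v\to p\qquad\text{with }u\to v\text{ vertical and not trivial for }[A'].$$

Then $u\ne v$, so $v$ is singular, and hence so is $p$. The set $K_A$ of essential points is clearly stable. Put $E_A=(F_A)_{K_A}$, and let

$$q_A\colon\mathcal G(F_A)\to\mathcal G(E_A)$$

be the deletion that keeps $K_A$.

A non-identity arrow $u\to v$ in a fibre of $q_A$ is vertical. Its source is regular, so $q_Av=q_Au$ is regular and $v$ is not essential. The arrow is therefore trivial for $[A']$. By Corollary 3.6 and Lemma 2.4, there is a unique family $M_A$ over $\mathcal G(E_A)$ with

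$$[A']=q_A^*M_A.$$

We define

$$[A]=(E_A,M_A),\qquad \eta_A=(q_A,\ \widetilde q_A\,\eta_{A'}).$$

**Example 4.5 (Essential points depend on the base).** The following is a variant of an example in [D, §7.1.4]. Let $X=\{0\to1\}$ and let $F$ be constant at $I_1$. Let $\mathcal C$ have two objects $c,d$ and exactly one morphism between any two objects. Label $(0,1)$ by $d$ and all other points by $c$.

Every vertical arrow over $1$ is trivial. Nevertheless $(1,1)$ is essential, because of the arrows $(0,0)\to(0,1)\to(1,1)$. So nothing is deleted from this family, although its restriction to $\{1\}$ normalises to $I_0$. The hypothesis on lifts in the next proposition is therefore needed.

## 4.3 Uniqueness of normal forms

**Proposition 4.6 (Invariance).** *Let $S\colon A\to B$ be a collapse of $n$-families over a map $H$ with lifts. Then*

$$[A]=H^*[B]\qquad\text{and}\qquad\eta_B\,S=\widetilde H\,\eta_A.$$

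*Proof.* We use induction on $n$, the case $n=0$ being immediate. Let $n>0$ and $S=(s,S')$. By Lemma 3.5, $s$ has lifts. The induction hypothesis therefore gives

$$[A']=s^*[B'],\qquad \eta_{B'}\,S'=\widetilde s\,\eta_{A'}. \tag{4}$$

By (3) and (4), an arrow of $\mathcal G(F_A)$ is trivial for $[A']$ exactly when its image under $s$ is trivial for $[B']$. We claim that

$$K_A=s^{-1}(K_B).$$

If $u\to v\to p$ shows that $p$ is essential, then its image shows that $sp$ is essential. Conversely, suppose $u'\to v'\to sp$ shows that $sp$ is essential. Lift $v'\to sp$ to an arrow $v\to p$. By Lemma 3.5 with $x=y$, the vertical arrow $u'\to v'$ lifts to a vertical arrow $u\to v$. This lift is not trivial, so $p$ is essential. This proves the claim.

It follows that $q_Bs$ is a collapse over $H$ that keeps exactly $K_A$. By Lemma 3.4,

$$E_A=E_BH,\qquad q_B\,s=\mathcal G(H)\,q_A. \tag{5}$$

Combining (4) and (5),

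$$q_A^*M_A=[A']=s^*[B']=s^*q_B^*M_B=q_A^*\big(\mathcal G(H)^*M_B\big).$$

The uniqueness of $M_A$ gives $M_A=\mathcal G(H)^*M_B$. Hence $[A]=H^*[B]$.

Finally, the first components of $\eta_BS$ and $\widetilde H\eta_A$ agree by (5). The second components agree because

$$\widetilde q_B\,\eta_{B'}\,S'=\widetilde q_B\,\widetilde s\,\eta_{A'}=\widetilde{\mathcal G(H)}\,\widetilde q_A\,\eta_{A'}.\qquad∎$$

**Theorem 4.7 (Normal forms).** *The family $[A]$ of Construction 4.4 has properties 1–3 of Section I.2.*

*Proof.* Proposition 4.6 with $H=\mathrm{id}$ shows that every collapse $S\colon A\to B$ satisfies

$$[A]=[B],\qquad\eta_B\,S=\eta_A. \tag{6}$$

So connected families have the same $[-]$. Taking $S=\eta_A$ gives $[[A]]=[A]$ and $\eta_{[A]}\eta_A=\eta_A$. Since $\eta_A$ is surjective at every level, $\eta_{[A]}=\mathrm{id}$.

*Property 1.* If $B$ is connected to $A$, then $\eta_B$ is a collapse $B\to[B]=[A]$. By (6), any collapse $T\colon B\to[A]$ satisfies $T=\eta_{[A]}T=\eta_B$.

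*Property 2.* Let $T\colon[A]\to B$ be a collapse. By (6), $\eta_BT=\eta_{[A]}=\mathrm{id}$, so $T$ is injective at every level. It therefore keeps every singular point at every level. Applying Lemma 3.4 at levels $1,\dots,n$ in turn shows that $B=[A]$ and $T=\mathrm{id}$. So $[A]$ is normal.

Conversely, let $B$ be normal and connected to $A$. Decompose $\eta_B$ by Claim 4.3. The first step starts at $B$ and so is the identity. The same then holds for each later step. Hence $B=[B]=[A]$.

*Property 3.* By property 1, $\eta_A$ is the only collapse $A\to[A]$. By Claim 4.3, it is the composite of exactly one ordered collapse sequence. ∎

**Corollary 4.8 (Base change for normal forms).** *If $H$ has lifts, then $[H^*B]=H^*[B]$. In particular, the restriction of a normal family to a downward closed subposet is normal.*

*Proof.* Apply Proposition 4.6 to $\widetilde H\colon H^*B\to B$. For the second statement, the inclusion of a downward closed subposet has lifts, and a family $B$ is normal exactly when $B=[B]$. ∎

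# Conclusion

Two families have a common collapse exactly when $[A]=[B]$. When $X$ is finite and equality of morphisms in $\mathcal C$ is decidable, Construction 4.4 is an algorithm. At each level, from $n$ down to $1$, it finds the non-trivial vertical arrows, keeps the points above their targets, and deletes the other singular points. The recursion that proves the theorem thus also decides equivalence of labelled singular cubes.
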